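\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cX}{\mathscr{X}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Xgen}{X^{\mathrm{gen}}}
\newcommand{\age}{\operatorname{age}}

\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
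\newtheorem*{nota}{Notation}

\begin{document}

\title[Uniruled orbifolds]{Uniruled Orbifolds and Gromov--Witten Invariants with a Point Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth Deligne--Mumford stack with projective coarse space has a nonzero genus-zero Gromov--Witten invariant of nonzero degree with a point insertion if and only if its coarse space is uniruled. We find the least area at which such an invariant occurs and the least number of twisted insertions needed at that area, and we exhibit a positive invariant attaining both. For the quotient of a smooth projective variety by a finite group, we then prove a finer equivalence in which the monodromy of the covering curves is prescribed. Finally, we deduce that uniruledness of a variety with quotient singularities, and the least genus of a covering family of equivariant Galois covers of the line, are symplectic deformation invariants.
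\end{abstract}

\maketitle

\section{Introduction}

This paper extends to orbifolds the theorem of Koll\'ar and Ruan that Gromov--Witten invariants detect uniruledness. For quotients by a finite group, it sharpens that theorem to a statement about curves with prescribed monodromy. Two questions lead to these results.

The first comes from birational geometry. Koll\'ar \cite[Theorem 4.2.10]{Ko98} and Ruan \cite[Proposition 4.9]{Ru} proved that a uniruled smooth projective variety has a nonzero genus-zero invariant of nonzero degree with a point insertion. The converse is easy, so uniruledness is a symplectic deformation invariant. The nonvanishing has since become the definition of a uniruled symplectic manifold \cite{HLR}.

Gromov--Witten invariants of orbifolds were constructed by Chen and Ruan \cite{CR} and by Abramovich, Graber and Vistoli \cite{AGV}. He and Hu \cite{HH} and Chen, Du and Hu \cite{CDH} used them to define symplectically uniruled orbifolds. It is not evident which geometric property this definition expresses. One may ask that the coarse space be covered by rational curves, that the stack itself be covered by maps from $\PP^1$, or that its canonical class fail to be pseudoeffective. A projective line with many orbifold points has the first property and neither of the others.

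\begin{quest}\label{qu:one}
Does a projective orbifold have a nonzero genus-zero invariant with a point insertion exactly when its coarse space is uniruled? If so, does the first such invariant occur at the least area of a covering family of rational curves, as it does for manifolds, and how many twisted insertions does it need?
\end{quest}

The second question comes from finite group actions. Let $G$ act on a smooth projective variety $V$. A rational curve in $V/G$ corresponds to an equivariant map to $V$ from a branched $G$-cover of $\PP^1$. This cover may have large genus, and $V$ need not contain any rational curve. The topological type of the cover is its \emph{Nielsen class}, the braid orbit of its tuple of local monodromies. The equivariant invariants of Jarvis, Kaufmann and Kimura \cite{JKK} are defined over the moduli space of pointed admissible $G$-covers, so they can be separated according to Nielsen class.

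\begin{quest}\label{qu:two}
Do the equivariant invariants detect which kinds of covers sweep out $V$? In particular, do they determine the least number of branch points, and the least genus, of a covering family?
\end{quest}

We answer both questions.

Theorem~\ref{thm:main} answers Question~\ref{qu:one} in every dimension, with no restriction on the stabilizers, including the generic one. Let $d$ be the least area of a covering family of rational curves on the coarse space. Let $k$ be the least number of stacky points on a covering family of twisted rational curves of area $d$. Then every invariant with a point insertion vanishes below area $d$, and at area $d$ if it has fewer than $k$ twisted insertions. At area $d$ there is a positive invariant with $k$ twisted and two untwisted insertions. In contrast with the case of manifolds, the number of insertions cannot be bounded in terms of the dimension (Example~\ref{ex:many}).

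Theorem~\ref{thm:G} answers Question~\ref{qu:two}. Let $\cN$ be any set of Nielsen classes that is closed under merging branch points. Then covers with class in $\cN$ sweep out $V$ if and only if some invariant with class in $\cN$ and a point insertion is nonzero, and again the least areas agree. Both a bound on the number of branch points and a bound on the genus define such a set.

The closest earlier result is that of Chen, Du and Hu \cite[Theorem 7.4]{CDH}: symplectic uniruledness of orbifolds is invariant under weighted blow-ups. It carries nonvanishing from a manifold to any orbifold joined to it by such operations. Combined with weak factorization for stacks \cite{Ha}, it suggests another route to the bare existence statement in Question~\ref{qu:one} when the generic stabilizer is trivial. Their statement does not control the area, the sign or the insertions of the resulting invariant, and we do not use it.

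We take from Koll\'ar and Ruan the idea of using curves of least area through a general point, and from Mori \cite{Mo} the two-point rigidity of such curves. Two steps of that argument fail for orbifolds. First, the stacky points of a curve have moduli, so the pullback of the tangent bundle to a member of a covering family can be very negative. We work with a normal sheaf instead. Second, curves of least area still degenerate, because stacky points can collide and produce contracted components carrying obstructions. We exclude these by also minimizing the number of stacky points.

Section~\ref{sec:moduli} collects what we need about twisted stable maps and their deformations. Section~\ref{sec:general} studies curves through a general point and proves a positivity theorem. Question~\ref{qu:one} is treated in Section~\ref{sec:uniruled} and Question~\ref{qu:two} in Section~\ref{sec:G}. Section~\ref{sec:symp} contains the symplectic consequences.

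\begin{rem}
We work over $\CC$, and cohomology and Chow groups have rational coefficients unless others are indicated. All stable maps and invariants have genus zero and nonzero degree. Sections~\ref{sec:moduli}--\ref{sec:G} use the algebraic invariants of \cite{AGV}. Only Section~\ref{sec:symp} uses the analytic theory of \cite{CR}, and it does not assume a general comparison between the two.
\end{rem}

\begin{nota}
A \emph{projective orbifold} $\cX$ is a connected, smooth, separated Deligne--Mumford stack of finite type and dimension $n\geq1$ whose coarse space $X$ is projective. We fix a very ample class $A$ on $X$ and write $\pt\in H^{2n}(X)$ for the class of a point. We also fix $\omega\in H^2(X,\RR)$ such that $\omega-\epsilon A$ is nonnegative on all curves for some $\epsilon>0$. For example, $\omega$ may be $A$ or any K\"ahler class on $\cX$. The \emph{area} of a curve of class $\beta\in H_2(X,\ZZ)$ is $\omega\cdot\beta$. Only finitely many effective classes have area below a given bound.
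\end{nota}

\section{The moduli spaces}\label{sec:moduli}

\subsection{Twisted stable maps and their invariants}

The \emph{sectors} of $\cX$ are the connected components of its rigidified inertia stack. The \emph{untwisted} sector, denoted $0$, is $\cX$ itself, and the others are \emph{twisted}. Every sector maps to $X$. We write $\alpha_\mu$ for the pullback of $\alpha\in H^\bullet(X)$ to the sector $\mu$, and omit the subscript when $\mu=0$.

\begin{df}
A \emph{twisted stable map} is a representable morphism $f:\cC\to\cX$ from a balanced twisted curve with markings, such that the coarse map $C\to X$ is stable \cite{AV}. Its class and its image are those of the coarse map. If $\cC$ is smooth, we call $f$ a \emph{twisted rational curve}.
\end{df}

The curve $\cC$ has stacky points only at markings and nodes. Each marking determines a sector, which is twisted exactly when the marking is stacky. For $\beta\neq0$ and $\bmu=(\mu_1,\dots,\mu_m)$, let $\cK(\beta,\bmu)$ be the stack of twisted stable maps of class $\beta$ whose $i$th marking lies in the sector $\mu_i$. Write $ev_i$ for the evaluation map to that sector and $e_i$ for its composite with the map to $X$.

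\begin{prop}[\cite{AV,AGV}]\label{prop:facts}
\leavevmode
\begin{enumerate}
\item\label{f:proper} The stack $\cK(\beta,\bmu)$ is a proper Deligne--Mumford stack, and the morphism $\cK(\beta,\bmu)\to\Mbar_{0,m}(X,\beta)$ is quasi-finite.
\item\label{f:vir} It has a perfect obstruction theory relative to the smooth stack of twisted curves. The resulting virtual class has dimension
\begin{equation}\label{eq:vdim}
v=\chi(\cC,f^*T\cX)+m-3=c_1(\cX)\cdot\beta+n-3+\sum_{i=1}^m(1-\age\mu_i).
\end{equation}
\item\label{f:forget} Forgetting an untwisted marking identifies $\cK(\beta,(\bmu,0))$ with the universal curve over $\cK(\beta,\bmu)$. The virtual class of the former is the flat pullback of that of the latter.
\end{enumerate}
\end{prop}

See \cite[Theorem 1.4.1 and Corollary 9.1.3]{AV} and \cite[Sections 4.5, 7 and 8]{AGV}.

\begin{df}
Let $\cK\subseteq\cK(\beta,\bmu)$ be open and closed. Let $\cK^{(r)}$ be its preimage in the stack with $r$ further untwisted markings, and let $\tau:\cK^{(r)}\to\cK$ be the forgetful morphism. The \emph{invariants of $\cK$} are the numbers
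\[
\langle\alpha_1,\dots,\alpha_{m+r}\rangle_{\cK}:=\int_{[\cK^{(r)}]^{\vir}}\prod_i ev_i^*\alpha_i .
\]
When $\cK=\cK(\beta,\bmu)$ we use the subscript $\beta$ instead. An invariant \emph{has a point insertion} if some $\alpha_i$ is $\pt_\mu$ for a sector $\mu$.
\end{df}

After reordering the markings, every primary Gromov--Witten invariant of $\cX$ has this form with all entries of $\bmu$ twisted. The other normalizations in use differ from this one by positive factors.

\subsection{Deformations of twisted rational curves}

Let $f:\cC\to\cX$ be a twisted rational curve with $m$ markings. Let $q:\cC\to C\cong\PP^1$ be the coarse moduli map, and let $\Sigma$ denote the reduced divisor of markings on either curve. The functor $q_*$ is exact, and $q_*T\cC(-\Sigma)=TC(-\Sigma)$. Since $f$ is nonconstant, its differential is injective as a map of sheaves.

\begin{df}
The \emph{normal sheaf} $N_f$ is defined by the exact sequence
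\begin{equation}\label{eq:normal}
0\to TC(-\Sigma)\to q_*f^*T\cX\to N_f\to0 .
\end{equation}
We say that $f$ is \emph{free} if $H^1(C,N_f(-1))=0$.
\end{df}

Thus $f$ is free exactly when $N_f$ modulo torsion is a sum of line bundles of nonnegative degree. Adding untwisted markings changes $N_f$ only by torsion, so it does not affect freeness. In a family, the first map of (\ref{eq:normal}) is injective on every fiber, so its cokernel is flat over the base. Hence freeness is an open condition.

A \emph{covering family} will mean a family of curves over an irreducible base whose images are dense in $X$.

\begin{lm}\label{lm:free}
The free twisted rational curves form a smooth open substack of $\cK(\beta,\bmu)$ of dimension $v$. On this substack the virtual class is the fundamental class, and each of its connected components is a covering family.
\end{lm}

\begin{proof}
The pair $(\cC,\Sigma)$ and the target are smooth. The usual \v Cech computation, in the \'etale topology, therefore identifies the first-order deformations of $(\cC,\Sigma,f)$ with the hypercohomology $\mathbb H^0$ of the complex $T\cC(-\Sigma)\to f^*T\cX$ in degrees $-1,0$. So the tangent space of $\cK(\beta,\bmu)$ at $f$ is $H^0(C,N_f)$. By (\ref{eq:normal}),
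\[
\chi(C,N_f)=\chi(\cC,f^*T\cX)-(3-m)=v.
\]
If $f$ is free, then $H^1(C,N_f)=0$, and the tangent space has dimension $v$.

By Proposition~\ref{prop:facts}(\ref{f:vir}), the moduli stack is locally the zero locus of $N-v$ equations in a smooth space of dimension $N$, for some $N$, and the virtual class is the corresponding localized Euler class \cite{BF}. At a free curve these equations are transverse. This proves the claims about smoothness and the virtual class.

Finally, let $p\in C$ be general. The differential of the universal map at $(f,p)$ induces the evaluation
\begin{equation}\label{eq:eval}
H^0(C,N_f)\to N_f\otimes\CC(p)=T_{f(p)}\cX/df(T_pC),
\end{equation}
which is onto when $f$ is free. The universal map is thus smooth at $(f,p)$, and hence dominant.
\end{proof}

\begin{rem}
A free curve need not satisfy $H^1(\cC,f^*T\cX)=0$. The identity map of a projective line with $m$ orbifold points has $N_f=0$, while $h^1(\cC,f^*T\cX)=m-3$ for $m\geq3$.
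\end{rem}

\section{Curves through a general point}\label{sec:general}

Fix a dense open subset $U\subseteq X$ over which $\cX$ is a gerbe. If the generic stabilizer is trivial, then $\cX\to X$ is an isomorphism over $U$.

\subsection{Covering families and free curves}

\begin{lm}\label{lm:lift}
Every nonconstant map $\PP^1\to X$ whose image meets $U$ is the coarse map of a twisted rational curve.
\end{lm}

\begin{proof}
The pullback of $\cX$ to the generic point of $\PP^1$ is a gerbe over $\CC(t)$ with finite automorphism groups. It corresponds to an extension of the absolute Galois group of $\CC(t)$ by a finite group, and it has a $\CC(t)$-point if that extension splits. By Tsen's theorem the Galois group has cohomological dimension at most one, so every such extension splits \cite[I.5.9 and II.3.3]{Se}. Hence the map lifts to $\cX$ over a dense open subset of $\PP^1$.

For a proper tame morphism, a lift over the generic point of a discrete valuation ring extends to a representable lift over a root stack of that ring \cite[Theorem 3.1]{BV}. Apply this to $\cX\to X$ at each of the remaining points, and mark the stacky points.
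\end{proof}

The next statement is the analogue of \cite[II.3.11]{Ko96}.

\begin{prop}\label{prop:gen}
There is a subset $\Xgen\subseteq U$, the intersection of countably many dense open subsets of $X$, such that every twisted rational curve whose image meets $\Xgen$ is free.
\end{prop}

\begin{proof}
The twisted rational curves that are not free form a locally closed substack of each of the countably many stacks $\cK(\beta,\bmu)$. They are therefore parametrized by countably many smooth irreducible varieties $B$. It suffices to show that none of these gives a covering family.

Suppose that the map $F:\cC_B\to\cX$ is dominant. By generic smoothness, $dF$ is onto at an unmarked point $p$ of some fiber $f=F_b$. The composite of $T_bB\to H^0(C,N_f)$ with (\ref{eq:eval}) is then onto. So $N_f$ is generated by global sections at $p$, and its locally free quotient has no summand of negative degree. Thus $f$ is free, a contradiction.
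\end{proof}

Since $\CC$ is uncountable, $\Xgen$ meets every dense open subset of $X$.

\begin{crl}\label{crl:classes}
A class $\beta$ is the class of a covering family of nonconstant maps $\PP^1\to X$ if and only if it is the class of a free twisted rational curve. In particular, $X$ is uniruled if and only if $\cX$ has a free twisted rational curve.
\end{crl}

\begin{proof}
A covering family has a member meeting $\Xgen$. That member lifts by Lemma~\ref{lm:lift}, and the lift is free by Proposition~\ref{prop:gen}. The converse follows from Lemma~\ref{lm:free} by passing to coarse maps.
\end{proof}

\subsection{Unsplit substacks}

\begin{df}
Let $\bmu=(\mu_1,\dots,\mu_k)$ consist of twisted sectors, where $k\geq0$. An open and closed substack $\cK\subseteq\cK(\beta,\bmu)$ is \emph{unsplit} if every member whose image meets $\Xgen$ has smooth source. We write $\cK^{\fr}\subseteq\cK$ for the open substack of free twisted rational curves.
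\end{df}

The following is a form of Mori's bend-and-break lemma. We include the proof because our curves may be multiple covers of their images.

\begin{lm}\label{lm:rigid}
Let $\cK$ be unsplit, let $x\in\Xgen$, and let $y\in X$ be different from $x$. Let $Z\subseteq\cK^{(2)}$ be the fiber of $(e_{k+1},e_{k+2})$ over $(x,y)$. Then
\[
(e_1,\dots,e_k):Z\to X^k
\]
is quasi-finite. If the generic stabilizer of $\cX$ is trivial, then $Z$ has finitely many points.
\end{lm}

\begin{proof}
Let $T$ be a smooth connected projective curve with a map to $Z$. We will show that this map has finite image whenever $e_1,\dots,e_k$ are constant on $T$, and that they are always constant when the generic stabilizer is trivial. Since $Z$ is proper, this proves the lemma.

Every member of the family $T\to\cK$ passes through $x$, so it has smooth source. The coarse curves therefore form a geometrically ruled surface $S\to T$, with a map $F:S\to X$. The markings give sections $\sigma_1,\dots,\sigma_{k+2}$. Put $\sigma=\sigma_{k+1}$ and $\sigma'=\sigma_{k+2}$. These two sections are contracted to $x$ and $y$, so they are disjoint.

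Let $\Phi$ be the class of a fiber and let $H=F^*A$. Then $H\cdot\Phi>0$ and $H\cdot\sigma=H\cdot\sigma'=0$. The class $\sigma-\sigma'$ is numerically a multiple of $\Phi$, and intersecting with $H$ shows that the multiple is zero. Hence $\sigma^2=\sigma\cdot\sigma'=0$. Write $H\equiv a\sigma+b\Phi$. Then $b=H\cdot\sigma=0$, so $H^2=0$. It follows that $R:=F(S)$ is an irreducible curve, onto which every fiber maps.

Choose $z\in R\setminus\{x,y\}$. The preimage $F^{-1}(z)$ meets every fiber, so after a finite base change it contains a section. This section is disjoint from $\sigma$ and $\sigma'$. The three sections give an isomorphism $S\cong T\times\PP^1$ in which they are constant. Every curve $T\times\{p\}$ is numerically equivalent to $\sigma$, so it is contracted by $F$. Thus $F$ factors through a finite map $\PP^1\to X$.

If $e_1,\dots,e_k$ are constant on $T$, then all the sections $\sigma_i$ are constant. A stable map with $k+2$ markings is determined by the underlying $k$-pointed stable map together with the images of the last two markings on its source, provided those images are distinct. So $T\to\Mbar_{0,k+2}(X,\beta)$ is constant on points. By Proposition~\ref{prop:facts}(\ref{f:proper}), the map $T\to Z$ has finite image.

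Finally, suppose that the generic stabilizer is trivial. By representability, the stacky markings map to $R\setminus U$. This set is finite because $x\in R\cap U$. Hence $e_1,\dots,e_k$ are constant on $T$.
\end{proof}

\begin{thm}\label{thm:positive}
Let $\cK\subseteq\cK(\beta,\bmu)$ be unsplit, of virtual dimension $v$.
\begin{enumerate}
\item\label{p:nonneg} All of the invariants
\begin{equation}\label{eq:inv}
\langle A^{a_1}_{\mu_1},\dots,A^{a_k}_{\mu_k},\pt,A^a\rangle_{\cK},\qquad a_1,\dots,a_k,a\geq0,
\end{equation}
are nonnegative.
\item\label{p:pos} If $\cK^{\fr}$ is nonempty, at least one of them is positive.
\item\label{p:eff} If, in addition, the generic stabilizer of $\cX$ is trivial, then
\[
\langle 1_{\mu_1},\dots,1_{\mu_k},\pt,A^{v+2-n}\rangle_{\cK}>0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cK'=\cK\setminus\cK^{\fr}$, and let $Y\subseteq X$ be the union of the images of its members. The set $Y$ is closed because $\cK'$ is proper. It misses $\Xgen$, by Proposition~\ref{prop:gen} and because $\cK$ is unsplit. Hence $\dim Y<n$, and $\pt$ restricts to zero on $Y$.

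Let $W_1,\dots,W_s$ be the closures of the connected components of $\cK^{\fr}$. Lemma~\ref{lm:free} and the excision sequence for Chow groups give
\[
[\cK]^{\vir}=[W_1]+\dots+[W_s]+\zeta,
\]
where $\zeta$ is supported on $\cK'$. Pull this equation back by $\tau:\cK^{(2)}\to\cK$. The map $e_{k+1}$ sends $\tau^{-1}(\cK')$ into $Y$, so $e_{k+1}^*\pt$ annihilates $\tau^*\zeta$. The morphism $\tau$ is a composite of two flat families of curves, which are smooth with connected fibers over the relevant generic points. So $M_j:=\tau^{-1}(W_j)$ is irreducible of dimension $v+2$, and $\tau^*[W_j]=[M_j]$. Therefore (\ref{eq:inv}) equals
\begin{equation}\label{eq:sum}
\sum_{j=1}^s\int_{[M_j]}e_1^*A^{a_1}\cdots e_k^*A^{a_k}\cdot e_{k+1}^*\pt\cdot e_{k+2}^*A^a .
\end{equation}
Since $\pt$ is a positive multiple of $A^n$, every term is nonnegative. This proves (\ref{p:nonneg}).

Now suppose that $s\geq1$. The curves of $W_1$ cover $X$, by Lemma~\ref{lm:free} and properness. So $e_{k+1}:M_1\to X$ is onto, and $M_1$ contains a point at which $e_{k+1}\in\Xgen$ and $e_{k+2}\neq e_{k+1}$. By Lemma~\ref{lm:rigid}, that point is isolated in its fiber of $(e_1,\dots,e_{k+2}):M_1\to X^{k+2}$. This map is therefore generically finite onto its image.

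The image has dimension $v+2$ and dominates the $(k+1)$st factor. Its general fiber over that factor is a nonempty closed subset of $X^{k+1}$ of dimension $v+2-n$. The sum of the pullbacks of $A$ is ample on $X^{k+1}$, so
\[
\int_{[M_1]}e_{k+1}^*\pt\cdot\bigl(e_1^*A+\dots+e_k^*A+e_{k+2}^*A\bigr)^{v+2-n}>0 .
\]
Expanding the power and using (\ref{eq:sum}) proves (\ref{p:pos}).

If the generic stabilizer is trivial, the last assertion of Lemma~\ref{lm:rigid} shows that $(e_{k+1},e_{k+2}):M_1\to X^2$ is already generically finite onto its image. The same argument then proves (\ref{p:eff}).
\end{proof}

\begin{rem}\label{rem:enum}
The invariant in part (\ref{p:eff}) is enumerative. Take a general point $x\in U\setminus Y$ and a general linear section $L\subseteq X$ of codimension $v+2-n$. The conditions $e_{k+1}=x$ and $e_{k+2}\in L$ can hold only on $\tau^{-1}(\cK^{\fr})$. That stack has pure dimension $v+2$, and its members with smooth source form a dense, smooth, open substack. By generic smoothness and Bertini's theorem, the conditions cut out finitely many points, transversely, and each of them is a free twisted rational curve.
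\end{rem}

\section{Uniruled orbifolds}\label{sec:uniruled}

We now produce unsplit substacks. We do so in a form that will also serve in Section~\ref{sec:G}.

\subsection{Curves of least size}

\begin{df}
The \emph{size} of a twisted stable map is the pair consisting of its area and its number of stacky markings. The size of an invariant is the pair consisting of its area and its number of twisted insertions. Sizes are ordered lexicographically.

A \emph{piece} of a twisted stable map is its restriction to an irreducible component that is not contracted in $X$, marked at exactly the stacky points of that component.
\end{df}

Every nonempty set of sizes has a least element. A piece is a twisted rational curve, and each of its markings comes from a marking or a node of the original curve.

\begin{lm}\label{lm:piece}
Let $f$ be a twisted stable map all of whose markings are stacky, and suppose that its image meets $\Xgen$. Then $f$ has a free piece whose size is at most that of $f$, with equality only if the source of $f$ is smooth.
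\end{lm}

\begin{proof}
The image of $f$ is the union of the images of its pieces. So some piece $f_0:\cC_0\to\cX$ meets $\Xgen$, and it is free by Proposition~\ref{prop:gen}. If $f_0$ has smaller area than $f$, there is nothing more to prove.

Otherwise all other components are contracted. Suppose that $f$ has $m$ markings, and that $\cC_0$ carries $a$ of them and $b$ nodes. At each of these nodes is attached a tree of contracted components, and the $b$ trees are disjoint because the genus is zero. By stability, a leaf of such a tree carries at least two markings. Hence $m\geq a+2b$. The number of stacky points of $\cC_0$ is at most $a+b\leq m-b$. It can equal $m$ only if $b=0$, that is, only if $\cC_0$ is the whole source.
\end{proof}

\begin{df}
Let $\cP$ be a union of connected components of the stacks $\cK(\beta,\bmu)$, where $\beta$ varies and $\bmu$ runs over tuples of twisted sectors. We call $\cP$ \emph{hereditary} if every piece of a member of $\cP$, with its markings in any order, belongs to $\cP$. An \emph{invariant of $\cP$} is an invariant of an open and closed substack $\cK\subseteq\cP\cap\cK(\beta,\bmu)$.
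\end{df}

\begin{prop}\label{prop:principle}
Let $\cP$ be hereditary. If $\cP$ contains no free twisted rational curve, then every invariant of $\cP$ with a point insertion vanishes. Otherwise, let $(d,k)$ be the least size of a free twisted rational curve in $\cP$. Then the following hold.
\begin{enumerate}
\item Every invariant of $\cP$ with a point insertion and size less than $(d,k)$ vanishes.
\item Every open and closed substack $\cK\subseteq\cP\cap\cK(\beta,\bmu)$ whose members have size $(d,k)$ is unsplit. It has a nonzero invariant with a point insertion if and only if $\cK^{\fr}$ is nonempty.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\cK\subseteq\cP$ has a nonzero invariant with a point insertion at the $i$th marking. Then $e_i^*\pt\neq0$ on some $\cK^{(r)}$, so the proper map $e_i$ is onto. Forgetting untwisted markings does not change the image of a stable map, so some member of $\cK$ meets $\Xgen$. By Lemma~\ref{lm:piece}, that member has a free piece of no greater size, and this piece lies in $\cP$. This proves both vanishing statements.

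Now let the members of $\cK$ have size $(d,k)$, and let $f\in\cK$ meet $\Xgen$. The free piece given by Lemma~\ref{lm:piece} lies in $\cP$, so its size is at least $(d,k)$. By the equality case of the lemma, $f$ has smooth source, and so $f$ is itself free. Thus $\cK$ is unsplit. Moreover, by the first paragraph, $\cK^{\fr}$ is nonempty if $\cK$ has a nonzero invariant with a point insertion. The converse is Theorem~\ref{thm:positive}.
\end{proof}

\subsection{The Koll\'ar--Ruan theorem for orbifolds}

\begin{thm}\label{thm:main}
A projective orbifold $\cX$ has a nonzero genus-zero Gromov--Witten invariant of nonzero degree with a point insertion if and only if its coarse space $X$ is uniruled.

Suppose that $X$ is uniruled. Let $d$ be the least area of a covering family of rational curves on $X$, and let $k$ be the least number of stacky points of a free twisted rational curve of area $d$.
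\begin{enumerate}
\item\label{m:vanish} An invariant with a point insertion vanishes if its area is less than $d$, or if its area is $d$ and it has fewer than $k$ twisted insertions.
\item\label{m:pos} Let $\beta$ and $\mu_1,\dots,\mu_k$ be the class and the sectors of any free twisted rational curve of area $d$ with $k$ stacky points. Then
\[
\langle A^{a_1}_{\mu_1},\dots,A^{a_k}_{\mu_k},\pt,A^a\rangle_\beta>0
\]
for some $a_1,\dots,a_k,a\geq0$.
\item\label{m:eff} If the generic stabilizer is trivial, one may take $a_1=\dots=a_k=0$ and
\[
a=c_1(\cX)\cdot\beta-1+\sum_{i=1}^k(1-\age\mu_i).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The union of all the stacks $\cK(\beta,\bmu)$ with $\bmu$ twisted is hereditary. By Corollary~\ref{crl:classes}, it contains a free curve exactly when $X$ is uniruled, and then the least size of such a curve is $(d,k)$. Apply Proposition~\ref{prop:principle} and Theorem~\ref{thm:positive} with $\cK=\cK(\beta,\bmu)$. The value of $a$ in (\ref{m:eff}) is $v+2-n$, computed from (\ref{eq:vdim}).
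\end{proof}

\begin{rem}
The vanishing statements hold for descendant invariants too, since their proof shows that $e_i^*\pt=0$.
\end{rem}

\begin{rem}
For gerbes the exponents $a_i$ cannot be omitted. Let $\cX=\PP(2,2)$, the gerbe of square roots of $\mathcal O(1)$ on $\PP^1$. The identity of $\PP^1$ lifts only after the insertion of a stacky point, which can be placed anywhere. So $k=1$ and $v=1$. The stack $\cK^{(2)}$ has dimension three, which forces $a_1=a=1$.
\end{rem}

\section{Global quotients}\label{sec:G}

In this section a finite group $G$ acts faithfully on a smooth connected projective variety $V$, and $\cX=[V/G]$, so that $X=V/G$. We show that the monodromy of the curves can be restricted before their area is minimized.

\subsection{$G$-stable maps and Nielsen classes}

A twisted stable map to $[V/G]$ amounts to an admissible $G$-cover $E\to C$, possibly disconnected, together with an equivariant map $E\to V$ such that $C\to V/G$ is stable \cite{ACV}. The stacky markings are the marked points over which the cover is branched. When $C$ is smooth we call $E\to V$ a \emph{$G$-curve}. Its \emph{genus} is the common genus of the connected components of $E$.

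Choosing a point of $E$ over each marking gives a pointed $G$-stable map in the sense of \cite[Section 6]{JKK}. The $i$th chosen point has a monodromy $g_i\in G$ and is mapped to the fixed locus $V^{g_i}$. The \emph{equivariant invariants} are the integrals of products of classes pulled back from these fixed loci.

The stack of pointed maps is the fiber product of the covers of the marking gerbes determined by $E$; see the proof of \cite[Theorem 2.4]{JKK}. It is therefore proper and \'etale over the stack of twisted stable maps, and its virtual class is obtained by pullback. For fixed $g_1,\dots,g_m$, it surjects onto the locus where the monodromies are conjugate to the $g_i$.

\begin{df}
Consider tuples $(g_1,\dots,g_m)$, with $m\geq0$, of nontrivial elements of $G$ whose product is $1$. A \emph{Nielsen class} is an equivalence class of such tuples under simultaneous conjugation and the braid moves
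\[
(\dots,g_i,g_{i+1},\dots)\mapsto(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots).
\]
A \emph{merger} replaces two adjacent entries of a tuple by their product, which is omitted if it equals $1$. A set $\cN$ of Nielsen classes is \emph{closed} if every merger of a tuple with class in $\cN$ has class in $\cN$.
\end{df}

A branched $G$-cover of $\PP^1$ has a Nielsen class, given by its monodromy along a standard system of loops around the branch points.

\begin{lm}\label{lm:nielsen}
The Nielsen class extends to a locally constant function on each stack $\cK(\beta,\bmu)$, compatibly with forgetting untwisted markings. If $\cN$ is closed, then the twisted stable maps with only stacky markings and with Nielsen class in $\cN$ form a hereditary collection $\cP_\cN$.
\end{lm}

\begin{proof}
Locally in any family, we can make the base curve stable by adding unramified markings. The stack of admissible $G$-covers of stable curves is smooth, and the covers of smooth curves are dense in it \cite[Theorems 3.0.2 and 4.3.2]{ACV}. Within each connected component, the smooth covers thus form a connected substack and share one Nielsen class. We assign that class to the whole component. It is the class of any nearby smoothing, so it does not depend on the unramified markings. This proves the first claim.

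Let $C_0$ be a component of the base of an admissible cover $E\to C$, and let $E'\to C'$ be a nearby smoothing. Topologically, $E\to C$ is obtained from $E'\to C'$ by pinching disjoint circles in $C'$ and their preimages. Since $C'$ is a sphere, $C_0$ minus its nodes corresponds to the complement of finitely many disjoint closed discs in $C'$, and the two covers agree there.

Choose a standard system of loops on $C'$, based in this complement, in which the branch points inside each disc are consecutive and their loops multiply to a loop around the boundary of that disc. A tuple for the cover of $C_0$ is obtained by replacing each such block by its product and omitting trivial entries. This is a sequence of mergers.
\end{proof}

By the lemma, each equivariant invariant is a sum of contributions indexed by Nielsen classes. We call the contribution of $\nu$ an equivariant invariant \emph{with class $\nu$}, and write it $\langle\cdots\rangle^G_{\beta,\nu}$. A point insertion is now the class of a point of $V$ at a marking with trivial monodromy. We write $1_g$ for the unit of $H^\bullet(V^g)$.

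\begin{thm}\label{thm:G}
Let $\cN$ be a closed set of Nielsen classes. The following are equivalent.
\begin{enumerate}
\item\label{g:cover} There is a covering family of $G$-curves with class in $\cN$.
\item\label{g:inv} Some equivariant invariant with class in $\cN$ and a point insertion is nonzero.
\end{enumerate}
When they hold, the least size of a family as in (\ref{g:cover}) equals the least size of an invariant as in (\ref{g:inv}). If a family of that size has curve class $\beta$ and Nielsen class $\nu=[(g_1,\dots,g_k)]\in\cN$, then
\[
\langle 1_{g_1},\dots,1_{g_k},\pt,A^a\rangle^G_{\beta,\nu}>0\quad\text{for some }a.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lm:free} and Proposition~\ref{prop:gen}, covering families in $\cP_\cN$ and free curves in $\cP_\cN$ occur with the same curve classes and Nielsen classes. The pullback of $\pt\in H^{2n}(X)$ to $V$ is $|G|$ times the class of a point.

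Suppose that (\ref{g:inv}) holds. Then evaluation at the point insertion is onto $V$, so some member of $\cP_\cN$ of the same size as the invariant meets $\Xgen$. Lemmas~\ref{lm:piece} and~\ref{lm:nielsen} give a free curve in $\cP_\cN$ of no greater size.

Conversely, let $\beta$ and $\nu$ come from a free curve of least size in $\cP_\cN$. For each $k$-tuple $\bmu$ of twisted sectors, let $\cK_{\bmu}\subseteq\cK(\beta,\bmu)$ be the locus with Nielsen class $\nu$. All of these are unsplit, by Proposition~\ref{prop:principle}. The displayed equivariant invariant is a linear combination, with positive coefficients, of the numbers
\[
\langle1_{\mu_1},\dots,1_{\mu_k},\pt,A^a\rangle_{\cK}.
\]
Here $\mu_i$ runs over the sectors belonging to the conjugacy class of $g_i$, and $\cK$ runs over the connected components of $\cK_{\bmu}$. By Theorem~\ref{thm:positive}, all these numbers are nonnegative, and one of them is positive for a suitable $a$.
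\end{proof}

\subsection{Bounds on the branching and on the genus}

\begin{crl}\label{crl:bounds}
Let $\ell\geq0$ and $h\geq0$ be integers.
\begin{enumerate}
\item\label{b:branch} There is a covering family of $G$-curves with at most $\ell$ branch points if and only if $[V/G]$ has a nonzero invariant with a point insertion and at most $\ell$ twisted insertions.
\item\label{b:genus} There is a covering family of $G$-curves of genus at most $h$ if and only if some equivariant invariant with a point insertion is nonzero on a Nielsen class of genus at most $h$.
\item\label{b:small} The orbifold $[V/G]$ has a nonzero three-point invariant with a point insertion if and only if $V$ itself is uniruled.
\end{enumerate}
\end{crl}

\begin{proof}
The Nielsen classes of length at most $\ell$ form a closed set. The corresponding hereditary collection is a union of entire stacks $\cK(\beta,\bmu)$, so (\ref{b:branch}) follows from Proposition~\ref{prop:principle}.

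The cover obtained by a merger is constructed by removing the preimage of a disc and capping off the boundary circles. This cannot increase the genus of a connected component. So the classes of genus at most $h$ form a closed set, and (\ref{b:genus}) follows from Theorem~\ref{thm:G}.

Since the action is faithful, $\pt_\mu=0$ for every twisted sector $\mu$. A nonzero three-point invariant with a point insertion thus has at most two twisted insertions. A cover of $\PP^1$ with at most two branch points has rational components, so $V$ is uniruled by (\ref{b:branch}). Conversely, if $V$ is uniruled, then Proposition~\ref{prop:principle} and Theorem~\ref{thm:positive}, applied to the collection with $\ell=0$, give $\langle\pt,A^a\rangle_\beta>0$ for some $\beta$ and $a$. The divisor equation supplies a third insertion.
\end{proof}

Thus three-point invariants detect the uniruledness of $V$, while the full theory detects that of $V/G$. The gap between them can be large.

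\begin{ex}\label{ex:many}
Suppose that $H^1(X)=0$ and that every twisted sector has age at least $\alpha$, where $\alpha<1$. Consider a nonzero invariant $\langle\pt,\alpha_1,\dots,\alpha_r\rangle_\beta$ with homogeneous insertions, $\ell$ of them twisted. Let $\deg\alpha_i$ be half the cohomological degree of $\alpha_i$ plus the age of its sector. Equation~(\ref{eq:vdim}) gives
\[
c_1(\cX)\cdot\beta-2=\sum_i(\deg\alpha_i-1).
\]
An untwisted insertion cannot be a multiple of the unit, by Proposition~\ref{prop:facts}(\ref{f:forget}), so its degree is at least one. Hence
\[
\ell\,(1-\alpha)\geq2-c_1(\cX)\cdot\beta .
\]

Let $V$ be a hyperelliptic curve of genus $g\geq2$, with $G$ generated by the hyperelliptic involution. Then $\alpha=1/2$ and $c_1(\cX)\cdot\beta\leq1-g$, so $\ell\geq2g+2$. Theorem~\ref{thm:main} shows that this bound is attained. No bound on the number of insertions therefore holds even in dimension one.

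Next let $V=E^n$, where the elliptic curve $E$ has an automorphism of order $m\in\{3,4,6\}$ fixing the origin. Let $G=\ZZ/m$ act diagonally, and assume $2\leq n<m$. Then $\alpha=n/m<1$, so $V/G$ is uniruled by the criterion of Koll\'ar and Larsen \cite{KL}. Theorem~\ref{thm:main} gives a nonzero invariant with a point insertion, although $V$ contains no rational curve. Every such invariant has at least $2m/(m-n)$ twisted insertions. For $E^5/(\ZZ/6)$ this number is twelve.
\end{ex}

\begin{rem}
We do not claim Corollary~\ref{crl:bounds}(\ref{b:branch}) for arbitrary orbifolds. In a global quotient, a subtree attached at a stacky node must contain a stacky marking, because the local monodromies multiply to one. In general this fails, and a piece can have more stacky points than the whole curve has stacky markings.
\end{rem}

\section{Symplectic invariance}\label{sec:symp}

In this section all orbifolds have trivial generic stabilizer. Every normal projective variety with quotient singularities is the coarse space of such an orbifold. Two K\"ahler orbifolds are \emph{symplectically deformation equivalent} if, after identifying them by an orbifold diffeomorphism, their K\"ahler forms are joined by a path of symplectic forms.

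\subsection{The Chen--Ruan invariants}

We use three properties of the invariants of a closed symplectic orbifold constructed in \cite{CR}.

First, they are independent of the compatible almost complex structure and are unchanged by deformations of the symplectic form. This is proved by a cobordism of moduli spaces. It therefore holds separately for each value of a function, such as the Nielsen class, that is locally constant on the cobordism.

Second, an invariant vanishes when no stable map satisfies its constraints.

Third, suppose that only finitely many stable maps satisfy the constraints, that they have smooth sources and are unobstructed, and that the constraints are transverse at them. Then the invariant counts these maps with positive weights and with signs. The signs are positive when the almost complex structure is integrable and the constraints are complex.

\begin{prop}\label{prop:CR}
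For projective orbifolds with trivial generic stabilizer, Theorems~\ref{thm:main} and~\ref{thm:G} also hold for the Chen--Ruan invariants.
\end{prop}

\begin{proof}
Use the given complex structure. Its orbifold stable maps are algebraic, so they are the twisted stable maps considered above. Each of our vanishing statements was proved by showing that no stable map of the given kind meets $\Xgen$. The second property applies once the point constraint is placed in $\Xgen$.

At a twisted rational curve $f$, the cokernel of the linearized Cauchy--Riemann operator, with variations of the pointed source included, is $H^1(C,N_f)$. It vanishes when $f$ is free. By Remark~\ref{rem:enum}, the third property therefore applies to the invariants of Theorem~\ref{thm:positive}(\ref{p:eff}). These invariants count the same nonempty set of curves in both theories, so they are positive in both.
\end{proof}

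\subsection{Consequences}

\begin{crl}\label{crl:symp}
Let $(\cX,\omega)$ and $(\cX',\omega')$ be projective orbifolds with K\"ahler forms that are symplectically deformation equivalent.
\begin{enumerate}
\item\label{s:uni} The coarse space $X$ is uniruled if and only if $X'$ is.
\item\label{s:size} If they are uniruled and the identification takes $[\omega']$ to $[\omega]$, then the pairs $(d,k)$ of Theorem~\ref{thm:main} agree.
\item\label{s:rc} If $b_2(X)=1$, then $X$ is rationally connected if and only if $X'$ is.
\end{enumerate}
\end{crl}

\begin{proof}
The identification preserves the sectors and the class of a point. So (\ref{s:uni}) and (\ref{s:size}) follow from Proposition~\ref{prop:CR}.

For (\ref{s:rc}), it suffices to show that a uniruled $X$ with $b_2(X)=1$ is rationally connected. Its maximal rationally chain connected fibration is a proper morphism $X^\circ\to Z$ from a dense open subset \cite[IV.5.2]{Ko96}, and the fibers have positive dimension. If $\dim Z>0$, the closure of the preimage of a nonzero effective divisor of $Z$ is a divisor disjoint from a general fiber. But $X$ is $\QQ$-factorial of Picard number one, so this divisor is ample, a contradiction. Hence $X$ is rationally chain connected. For a variety with klt singularities, and in particular with quotient singularities, this implies rational connectedness \cite[Corollary 1.8]{HM}.
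\end{proof}

\begin{crl}
Let $G$ act faithfully on smooth projective varieties $V$ and $V'$ with invariant K\"ahler forms. Suppose that they are equivariantly symplectically deformation equivalent. Then, for every closed set $\cN$, there is a covering family of $G$-curves with class in $\cN$ on $V$ if and only if there is one on $V'$. In particular, the least genus and the least number of branch points of a covering family of $G$-curves are the same for $V$ and $V'$.
\end{crl}

\begin{proof}
Apply Theorem~\ref{thm:G} and Proposition~\ref{prop:CR}. For the last sentence, use the closed sets from the proof of Corollary~\ref{crl:bounds}.
\end{proof}

Because Theorem~\ref{thm:main} identifies the area exactly, Gromov's nonsqueezing argument \cite{Gr} also gives a quantitative statement.

\begin{crl}
Let $(\cX,\omega)$ be a projective orbifold with a K\"ahler form. Suppose that $X$ has a covering family of rational curves of area $d$. If a standard ball of radius $r$ embeds symplectically in the locus of $\cX$ with trivial stabilizers, then $\pi r^2\leq d$.
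\end{crl}

\begin{proof}
We may assume that $d$ is the least such area. For $r'<r$, choose a compatible almost complex structure that is standard on the concentric ball of radius $r'$. By Proposition~\ref{prop:CR} and the first two properties above, there is a pseudoholomorphic stable map of area $d$ through the center of the ball. Some nonconstant component passes through the center. By the monotonicity inequality, its part inside the smaller ball has area at least $\pi r'^2$. Now let $r'$ tend to $r$.
\end{proof}

\end{document}
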